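\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\intr}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{A Sharkovskii theorem for homeomorphisms of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairs $(n,m)$ such that an orientation-preserving
homeomorphism of the plane with an orbit of period $n$ and
pseudo-Anosov braid type must have an orbit of period $m$. Apart from
$m=1$ and six exceptional pairs, this happens exactly when every
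interval $[p_1/q_1,p_2/q_2]$ of positive length with $q_1+q_2=n$
contains a multiple of $1/m$. We also show that every pseudo-Anosov
braid on $n$ strands forces all periods greater than $n^2/4$, and that
the constant $1/4$ is optimal.
\end{abstract}

\section{Introduction}

Which periods are implied by a given one? For the interval the answer
is classical. Here and below, period means least period.

\begin{thm}[Sharkovskii \cite{Sharkovskii}]
List the positive integers as
$$3,\,5,\,7,\,\dots,\,2\cdot3,\,2\cdot5,\,\dots,\,4\cdot3,\,4\cdot5,\,
\dots,\,8,\,4,\,2,\,1.$$
For continuous self maps of the interval, period $n$ implies period
$m\ne n$ if and only if $m$ comes after $n$ in the list.
\end{thm}

For an orientation-preserving homeomorphism $f$ of the plane, a period
by itself implies only a fixed point, as rigid rotations show.
Matsuoka \cite{Matsuoka} and Boyland (see \cite{Boyland94}) found that
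the missing datum is the braid which a finite invariant set $P$ traces
during an isotopy from the identity to $f$. By Thurston's
classification \cite{FLP}, this braid is periodic, reducible or
pseudo-Anosov, and we apply the same words to $P$. An orbit of periodic
type is braided like an orbit of a rotation, and a reducible one is
assembled from orbits of smaller period. So the basic case is the
pseudo-Anosov one. For a prime period it is the only case other than a
rotation.

\begin{defn}
Let $n\ge3$. Period $n$ \emph{forces} period $m$ if every
orientation-preserving homeomorphism of $\R^2$ with a pseudo-Anosov
orbit of period $n$ has an orbit of period $m$.
\end{defn}

Gambaudo, van Strien and Tresser \cite{GST} and Kolev \cite{Kolev}
proved that period $3$ forces all periods; see also \cite{LM}. Guaschi
proved the same for period $4$ \cite{Guaschi1}, and showed that period
$5$ does not force period $2$ \cite{Guaschi2}. Each pseudo-Anosov braid
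forces all but finitely many periods \cite{GL}. The orbits forced by
one given braid can be computed with train tracks \cite{BH}, or with
the trace formula of Jiang and Zheng \cite{JZ}, who used it to show
that period $n$ forces no period $m$ with $2\le m<n/2$. The closest
general result is Boyland's theorem for the annulus
\cite{Boyland88,Boyland92}: an orbit of period $n$ and rotation number
$p/n$ in lowest terms, unless braided like a rotation, implies all
rational rotation numbers between the two Farey parents of $p/n$.

\medskip

In this paper we determine the forcing relation between periods
completely. The answer is expressed by an arithmetic relation.

\begin{defn}
Write $n\rhd m$ if every closed interval $[p_1/q_1,\,p_2/q_2]$, where
$p_i,q_i$ are integers with
$$q_1,q_2>0,\qquad q_1+q_2=n,\qquad p_1/q_1<p_2/q_2,$$
contains an integer multiple of $1/m$. The fractions need not be in
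lowest terms.
\end{defn}

Period $1$ is always forced. For the other periods we prove the
following.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $m\ge2$. Period $n$ forces period $m$ if and only if
$n\rhd m$ and $(n,m)$ is none of the pairs
$$(5,2),\quad(6,2),\quad(7,4),\quad(8,3),\quad(9,4),\quad(10,6).$$
\end{thm}

The first cases are these.
$$
\begin{array}{c|l}
n&\text{periods not forced by }n\\ \hline
3,\ 4&\text{none}\\
5,\ 6&2\\
7&2,3,4,5\\
8&2,3,4,7\\
9&2,\dots,7,\ 11\\
10&2,\dots,8,\ 11\\
11&2,\dots,10,\ 13,14,17,19
\end{array}
$$

The method also applies to braids with an arbitrary permutation, and to
reducible orbits.

\begin{thm}\label{thm:quarter}
An orientation-preserving homeomorphism of $\R^2$ with a pseudo-Anosov
invariant set of $n$ points has orbits of all periods $m>n^2/4$.
\end{thm}

\begin{cor}\label{cor:multiples}
An orientation-preserving homeomorphism of $\R^2$ with an orbit of
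period $n$ whose braid has positive entropy has orbits of all the
periods $n,2n,3n,\dots$.
\end{cor}

A quadratic bound with a larger constant can be read off a train track
matrix. The bound of Theorem \ref{thm:quarter} is sharp up to a linear
term (Example \ref{exam:sharp}).

\smallskip

The proofs use the rotation interval about a fixed point, and have two
main steps. Proposition \ref{prop:split} bounds this interval from
below. It extends Boyland's theorem to all pseudo-Anosov invariant
sets, with no coprimality assumption. Proposition \ref{prop:multiples}
shows that a fraction $k/m$ in the interval yields period $m$ even when
it is not in lowest terms, unless a singularity of the invariant
foliations prevents it. This is an analogue of Misiurewicz's theorem on
circle maps \cite{Misiurewicz}. The Euler--Poincar\'e formula leaves
little room for such singularities, and the six exceptional pairs are
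what remains.

\medskip

Section \ref{sec:Nielsen} collects what we need from Nielsen theory.
Sections \ref{sec:periods} and \ref{sec:split} carry out the two steps.
The results above are proved in Section \ref{sec:proof}, and the last
section gives the examples for the exceptional pairs.

\section{Nielsen theory}\label{sec:Nielsen}

\subsection{Pseudo-Anosov representatives}

All homeomorphisms below preserve orientation. Let $P$ be a
pseudo-Anosov invariant set of $f:\R^2\to\R^2$. On
$S^2=\R^2\cup\{\infty\}$, the map $f$ is isotopic relative to
$P\cup\{\infty\}$ to a pseudo-Anosov homeomorphism $\phi$ whose
one-pronged singularities lie in $P\cup\{\infty\}$.

Let $l(x)$ be the number of prongs at $x$, so that $l(x)=2$ at a
regular point. The Euler--Poincar\'e formula reads
\begin{equation}\label{eq:EP}
\sum_{x\in S^2}\bigl(2-l(x)\bigr)=4 .
\end{equation}
A fixed point $x$ has index $1-l(x)$ if its prongs are fixed, and index
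$1$ if they are rotated \cite{JG}. The indices add up to $2$.

Each fixed point of $\phi^m$ in $\R^2\setminus P$ is an essential fixed
point class by itself, and is not related to a puncture. This has the
following well-known consequence; see \cite{Hall,JG,Boyland99} and
\cite[Chapter III]{Jiang}.

\begin{thm}\label{thm:persist}
Suppose $\phi$ has an orbit of period $m$ in $\R^2\setminus P$. Then so
does $f$. So does every self map of a finite spine of $\R^2\setminus P$
that represents the homotopy class of $f$. The same holds for orbits
interior to a pseudo-Anosov component of a reducible Thurston
representative.
\end{thm}

We will also use Brouwer's lemma \cite{Franks}: if a homeomorphism of
the plane has a point of period at least $2$, then it has index $1$
along some simple closed curve.

\subsection{Linking numbers}

Let $P$ be the orbit of a point $x$ of period $n\ge3$. Choose an
isotopy $\{f_t\}$ from the identity to $f$, and extend it by
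$f_{t+1}=f_t\circ f$. For $i\not\equiv0\pmod n$ and for a fixed point
$z$, let $L(i)$ and $\lk(z)$ be the winding numbers of the loops
$$f_t(f^ix)-f_t(x)\qquad\text{and}\qquad f_t(x)-f_t(z),
\qquad 0\le t\le n.$$
The exponent sum of the braid is $L(1)+\dots+L(n-1)$. The number
$\lk(z)$ is constant on each fixed point class in $\R^2\setminus P$.
Its values on the essential classes depend only on the braid
\cite{Matsuoka}.

\begin{lem}\label{lem:type}
Suppose $\lk=p$ on some essential fixed point class.

(1) If $P$ is of periodic type, then $L(i)=p$ for all $i$.

(2) If $P$ is reducible, then $n$ has a divisor $N$, with $1<N<n$ and
$n\mid Np$, such that $L(i)=L(i')$ whenever
$i\equiv i'\not\equiv0\pmod N$.
\end{lem}

\begin{proof}
Replace $f$ by a Thurston representative with the same braid. It has a
fixed point $z$ with $\lk(z)=p$. In case (1) it is conjugate to a rigid
rotation about $z$, and all the winding numbers agree.

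In case (2) it cyclically permutes $N$ disjoint disks, each containing
$n/N$ points of $P$, and $z$ lies outside them. Let $D$ be one of the
disks, and let $D'$ be another one or $\{z\}$. Choose a continuous
branch $a$ of $\arg(y-y')/2\pi$ on $D\times D'$. During time $N$ the
vector $f_t(y)-f_t(y')$ makes $W+a(f^Ny,f^Ny')-a(y,y')$ turns, where
the integer $W$ is constant on $D\times D'$. So two points fixed by
$f^n$ wind $(n/N)W$ times in time $n$. Both assertions follow.
\end{proof}

\section{Periods from the rotation interval}\label{sec:periods}

In this section and the next, $\phi$ is any pseudo-Anosov homeomorphism
of $S^2$, one-pronged singularities being allowed. We single out two of
its fixed points, $o$ and $\infty$, and call them the \emph{poles}.

\subsection{The rotation interval}

Replacing each pole by its circle of directions, we get a homeomorphism
of a closed annulus $A$. Let $\tA=\R\times[0,1]$ be the universal
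cover, $\pi$ its first coordinate, $T$ the unit translation, and $\Phi$
a lift of $\phi$. The \emph{rotation interval} is
$$I=\Bigl[\ \lim_{i\to\infty}\tfrac1i\min(\pi\Phi^i-\pi),\ \
\lim_{i\to\infty}\tfrac1i\max(\pi\Phi^i-\pi)\ \Bigr].$$
An orbit of period $m$ has \emph{class} $(k,m)$ if its lifts satisfy
$\Phi^mx=T^kx$. Its rotation number $k/m$ lies in $I$. So does the
rotation number of the circle at a pole with $l$ prongs, which is a
multiple of $1/l$.

The next lemma is standard \cite{Fried,Boyland94}.

\begin{lem}\label{lem:Markov}
Every rational number in $I$ is the rotation number of a periodic orbit
in $A$. Every rational number in $\intr I$ is that of infinitely many.
\end{lem}

\begin{proof}
Take a Markov partition with the poles among its corners. Choose a lift
of each rectangle, and label each transition by the power of $T$ that
it involves. The displacement along an orbit segment differs by a
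bounded amount from the sum of the labels. So the endpoints of $I$ are
the extreme mean labels of cycles. The mean label of any closed walk is
the rotation number of a periodic orbit.

Let $\rho\in\intr I$ be rational. The transition graph is strongly
connected, so there are closed walks $\alpha,\beta$ at a common vertex
with means below and above $\rho$. For suitable $a,b>0$, the walks
$\alpha^{ai}\beta^{bi}$, $i\ge1$, all have mean $\rho$. They give
infinitely many orbits because the coding is finite-to-one.
\end{proof}

\subsection{Fractions in lowest terms}

Let $r/s\in I$ be in lowest terms, with $s>0$, and put
$F=T^{-r}\Phi^s$. An orbit of rotation number $r/s$ has class $(jr,js)$
for some $j\ge1$, and $j$ is the period of its lifts under $F$.

Let $S_N$ be the $N$-fold cyclic cover of $S^2$ branched at the poles.
It is a sphere, and $F$ induces a pseudo-Anosov homeomorphism $F_N$ of
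it. The displacement $\pi F^j-\pi$ is bounded. Hence, for given $j$ and
large $N$, the fixed points of $F_N^j$ other than the poles lift to
fixed points of $F^j$.

Call $r/s$ \emph{degenerate} if it is both an endpoint of $I$ and the
rotation number of a one-pronged point in $\intr A$.

\begin{lem}\label{lem:index}
The map $F$ has a fixed point in $\intr\tA$. If $r/s$ is not
degenerate, it has one of index $1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Markov}, $F$ has a periodic point $z$. If
$r/s\in\intr I$, choose $z$ to be a regular interior point. If $z$ is
an interior one-pronged fixed point, then $r/s$ is degenerate and there
is nothing more to prove. If $z$ is interior and has period at least
$2$, apply Brouwer's lemma in the plane $\intr\tA$.

Two cases remain. Either $z$ is an interior fixed point of negative
index, or $z\in\partial\tA$. In the second case $F$ fixes all the
prongs along that boundary line, so the corresponding pole has index
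less than $1$ for $F_N$. The indices of $F_N$ add up to $2$, and each
pole contributes at most $1$. In both cases, therefore, a fixed point
of $F_N$ other than the poles has index $1$. For large $N$ it lifts to
a fixed point of $F$.
\end{proof}

\subsection{Fractions not in lowest terms}

\begin{prop}\label{prop:multiples}
Suppose $F$ has an interior fixed point of index $1$ with $l$ prongs.
Then $\phi$ has an orbit of class $(jr,js)$ in $\intr A$ for every
$j\ge l$.
\end{prop}

\begin{proof}
Note that $l\ge2$. Fix $j\ge l$, take $N$ large, and let $z\in S_N$ be
the image of the given point. Consider the rotation interval $I'$ of
$F_N$ with respect to the new poles $z$ and $\infty$. It contains an
integer $a$, the rotation number of the fixed point $o$. It also
contains a multiple of $1/l$ which is not an integer, because the
prongs at $z$ are rotated. Hence it contains $a+1/j$ or $a-1/j$.

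This fraction has denominator $j$ in lowest terms. By Lemma
\ref{lem:index}, applied to $F_N$ and $I'$, the map $F_N$ has a point
of period $j$. This point is neither $o$ nor $\infty$, so it lifts to a
point of period $j$ of $F$.
\end{proof}

In particular, if the fixed point is regular, then every multiple of
$s$ is a period of $\phi$. We will use the proposition in the following
form.

\begin{cor}\label{cor:missing}
Let $k/m\in I$ be non-degenerate. Put $j=\gcd(k,m)$, $r=k/j$ and
$s=m/j$. Suppose $\phi$ has no orbit of period $m$ in $\intr A$. Then
$j\ge2$, and every interior fixed point of $F$ of index $1$ has more
than $j$ prongs. Consequently there is a singular orbit
$O\subset\intr A$, of period $s$ and rotation number $k/m$, with
$$\sum_{x\in O}\bigl(l(x)-2\bigr)\ \ge\ m-s\ \ge\ m/2. \eqno\qed$$
\end{cor}

\section{A lower bound for the rotation interval}\label{sec:split}

We will draw a diagram of the closed braid on a torus, with all slopes
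close to $I$, and then cut the diagram at its crossings. The first
subsection provides the projection. It is a version for functions of
the operations on essential arcs used by Kwapisz \cite{Kwapisz} and by
B\'eguin, Crovisier, Le Roux and Patou \cite{BCLP}.

\subsection{Height functions}

\begin{lem}\label{lem:height}
Let $J$ be a compact interval with $I\subset\intr J$. There are
continuous functions $h_t:\tA\to\R$, $t\in\R$, such that

(1) $h_t\circ T=h_t+1$ and $h_t\circ\Phi=h_{t+1}$;

(2) $(h_{t'}-h_t)/(t'-t)$ takes its values in $J$ whenever $t<t'$;

(3) all the sets $\{h_t<c\}$ and $\{h_t>c\}$ are connected.
\end{lem}

\begin{proof}
For large $i$, the function
$g=\frac1i(\pi+\pi\Phi+\dots+\pi\Phi^{i-1})$ has the property that
$g\Phi-g$ takes its values in $J$. Put $g_t=g\Phi^t$ for $t\in\Z$, and
interpolate linearly in $t$. The family $g_t$ satisfies (1) and (2).

For any continuous function $u$ with $u\circ T=u+1$, define
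$$u^\flat(z)=\inf_\gamma\max_\gamma u,\qquad
u^\sharp(z)=\sup_{\gamma'}\min_{\gamma'}u,$$
where $\gamma$ ranges over the paths from $z$ to the left end of $\tA$,
and $\gamma'$ over the paths from $z$ to the right end. These functions
are continuous, since their values at two points differ by at most the
oscillation of $u$ on the segment between the points. Both operations
preserve inequalities. They commute with the addition of constants, and
with composition by $T$ and by $\Phi$. So
$h_t=(g_t^\flat)^\sharp$ still satisfies (1) and (2).

To check (3), drop the index $t$. The set $\{g^\flat<c\}$ is the
component of $\{g<c\}$ containing the left end. The set $\{h>c\}$ is
the component of $\{g^\flat>c\}$ containing the right end. Both are
connected. Since $h\le g^\flat$, the set $\{h<c\}$ contains
$\{g^\flat<c\}$. Let $z$ be any other point of it, and choose $c'$ with
$h(z)<c'<c$. The component $W$ of $\{g^\flat>c'\}$ through $z$ does not
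contain the right end, so $h\le c'$ on $W$. On the frontier of $W$ we
have $g^\flat=c'$, so $W$ meets $\{g^\flat<c\}$. Hence $\{h<c\}$ is
connected.
\end{proof}

\subsection{Cutting the braid}

\begin{prop}\label{prop:split}
Let $Q\subset\intr A$ be an invariant set of $n$ points containing all
the one-pronged points of $\intr A$, and let $(p,n)$ be the sum of the
classes of its orbits. Then there is a decomposition
$$(p,n)=(p_1,q_1)+(p_2,q_2)$$
in $\Z^2$ such that $q_1,q_2>0$ and $p_1/q_1<p_2/q_2$ both lie in $I$.
\end{prop}

\begin{proof}
If the orbits in $Q$ do not all have the same rotation number, let
$(p_1,q_1)$ be the class of one with the least rotation number. So
assume that all have rotation number $\rho=p/n$.

Choose $J$ so close to $I$ that $J\setminus I$ contains no fraction of
denominator at most $n$, and apply Lemma \ref{lem:height}. For $x$ in
the preimage $\tQ\subset\tA$ of $Q$, consider the curve
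$$C_x=\{(h_t(x),t)\mid t\in\R\}\subset\R^2,$$
directed by increasing $t$. These curves are the lifts of finitely many
closed curves in $\R^2/\Z^2$, one for each orbit in $Q$. The homology
class of each closed curve is the class of its orbit. If $M$ is a
common multiple of the periods, then every function $h_t(x)-\rho t$ is
$M$-periodic. Join two points $x,x'\in\tQ$ when $C_x$ meets $C_{x'}$,
and call the resulting connected components of $\tQ$ \emph{clusters}.

\smallskip
\emph{Step 1. Every cluster is infinite.}
Suppose a cluster $K$ is finite. For small $\epsilon>0$, the function
$c(t)=\epsilon+\max_{x\in K}h_t(x)$ satisfies $c(t)\ne h_t(x)$ for all
$t$ and all $x\in\tQ$, by periodicity and local finiteness. The sets
$$U_t=\{h_t<c(t)\},\qquad V_t=\{h_t>c(t)\}$$
are disjoint, open and connected, and contain the left and the right
end respectively. They partition $\tQ$ into two parts which do not
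depend on $t$.

By a \emph{cut} we mean an arc in $\tA\setminus\tQ$ joining the two
boundary lines. There is a cut $\gamma_t$ whose closed left side lies
in $U_t$ and contains $\tQ\cap U_t$. Indeed, take a half strip far to
the left, join it by disjoint arcs in $U_t$ to the finitely many
remaining points of $\tQ\cap U_t$, and thicken. Likewise there is a cut
$\gamma'_t$ whose closed right side lies in $V_t$ and contains
$\tQ\cap V_t$. The rectangle between the two cuts misses $\tQ$, so they
are isotopic relative to $\tQ$.

It follows that the isotopy class of $\gamma_t$ does not depend on the
choices made. A choice that works for $t$ also works for nearby values,
so the class does not depend on $t$ either. Now put
$F=T^{-\rho M}\Phi^M$. We have $F(U_M)=U_0$, so $F$ preserves the
isotopy class of $\gamma_0$. For large $N$, the cut $\gamma_0$ projects
to a simple arc joining the poles of $S_N$. The boundary of a
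neighborhood of this arc is a reducing curve for the map that $F$
induces on $S_N$, relative to the poles and the preimage of $Q$. But
that map is pseudo-Anosov, a contradiction.

\smallskip
\emph{Step 2.}
Since $\tQ$ is finite modulo $T$, some cluster contains two points $x$
and $T^kx$ with $k\ne0$. They are joined by a finite chain of
intersections. Take the disjoint union of the circles parametrizing our
closed curves, and identify the pairs of points at which these
intersections occur. This gives a finite directed graph $G$ with a map
to $\R^2/\Z^2$. The sum $\sigma$ of all its edges is a cycle of class
$(p,n)$. The chain gives a cycle $\tau$ of class $(k,0)$, which may
traverse edges backwards.

For large $i$, the cycle $\tau+i\sigma$ has nonnegative coefficients,
so it is a sum of simple directed cycles. Its class is not proportional
to $(p,n)$. Hence some simple directed cycle $\sigma_1$ has a class
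$(p_1,q_1)$ not proportional to $(p,n)$. The cycle $\sigma-\sigma_1$ is
then nonzero and has nonnegative coefficients. Let $(p_2,q_2)$ be its
class. Then $q_1,q_2>0$, and by Lemma \ref{lem:height}(2) both
fractions $p_i/q_i$ lie in $J$. They are distinct and have denominators
less than $n$, so they lie in $I$. Exchange them if necessary.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\subsection{Necessity}

The six exceptional pairs are treated in Examples \ref{exam:four} and
\ref{exam:two}. Here we suppose that $m\ge2$ and that $n\rhd m$ fails.
So there are $u=(p_1,q_1)$ and $v=(p_2,q_2)$, with $u+v=(p,n)$, whose
interval $J$ has positive length and misses $\frac1m\Z$. Let
$e=(p',n')$ be the primitive vector in the direction of $(p,n)$. As $J$
contains no integer, $q_1$, $q_2$ and $n'$ are at least $2$.

We first normalize $u$ and $v$. If $|\det(u,e)|>1$, the triangle with
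vertices $0,u,e$ contains a further lattice point $u'$, and
$0<|\det(u',e)|<|\det(u,e)|$. Both $u'$ and $u+v-u'$ lie in the
parallelogram spanned by $u$ and $v$, so their interval lies in $J$.
We may therefore assume $|\det(u,e)|=1$. In particular,
$$\gcd(q_1,n')=1 .$$
We may also assume that it is not the case that
\begin{equation}\label{eq:bad}
n'=2\quad\text{and}\quad\{q_1,q_2\}=\{n/4,\,3n/4\}.
\end{equation}
Indeed, if $n'=2$, the endpoints of $J$ are at distances $1/(2q_i)$
from a half-integer. So $J$ misses $\frac1m\Z$ exactly when $m$ is odd
and less than $\min(q_1,q_2)$. In case \eqref{eq:bad} this remains true
after we add $e$ to the vector with the smaller $q_i$ and subtract it
from the other.

Choose an open interval $J'\supset J$ missing $\frac1m\Z$, and measure
angles in turns. Consider a point that moves about the origin with
angular speed $p_1/q_1$ for time $q_1$, then with angular speed
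$p_2/q_2$ for time $q_2$, and so on periodically. It is at the same
place at times $0$ and $q_1$. Smoothing and perturbing this motion, we
get a smooth $n$-periodic curve $z(t)$ in $\R^2\setminus\{0\}$ with the
following properties. Its angular speed lies in $J'$, it winds $p$
times per period, and the $n$ strands $z(t+i)$ are disjoint. Moreover,
during a short time interval the strands $z(t)$ and $z(t+q_1)$ run side
by side with angular speed $p/n$, much closer to each other than to the
other strands.

By bringing these two strands closer still, we can make them spin
around each other as many times as we please, keeping their angular
speeds in $J'$. This changes $L(\pm q_1)$ and no other $L(i)$. So we
can arrange that
\begin{equation}\label{eq:large}
L(q_1)>L(i)\qquad\text{for all }i\not\equiv0,\pm q_1\pmod n .
\end{equation}

By a partition of unity, the velocities of the strands extend to a
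vector field on $\R^2$, $1$-periodic in time, with angular component in
$J'$, which away from the strands is the rotation of speed $p/n$. Let
$f$ be its time-one map, and $P=\{z(i)\mid i\in\Z\}$. Every periodic
orbit of $f$ other than the origin has rotation number in $J'$. So $f$
has no orbit of period $m$, and the origin is its only fixed point. The
origin has index $1$ and $\lk=p$.

It remains to show that $P$ is pseudo-Anosov. By \eqref{eq:large} we
have $L(q_1)\ne L(1)$, so $P$ is not of periodic type. Suppose it is
reducible, and take $N$ from Lemma \ref{lem:type}. Then $n'\mid N$, so
$N\nmid q_1$. By \eqref{eq:large}, every $i\equiv q_1\pmod N$ must be
congruent to $\pm q_1$ modulo $n$. Hence $n=2N$ and
$2q_1\equiv N\pmod n$. This gives $n'\mid2q_1$, and we are in the
excluded case \eqref{eq:bad}. \qed

\subsection{Sufficiency}

Let $P$ be a pseudo-Anosov orbit of period $n$, with representative
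$\phi$. Suppose that $n\rhd m$, but that $m\ge2$ is not a period of
$\phi$. By Theorem \ref{thm:persist}, it suffices to show that $(n,m)$
is one of the six pairs. Clearly $m\ne n$.

The index of $\infty$ is at most $1$, so $\phi$ has a fixed point in
$\R^2$. Let $o$ be one with the largest number of prongs. By
\eqref{eq:EP} the points of $P$ are one-pronged, and
\begin{equation}\label{eq:budget}
\sum_{x\in\intr A\setminus P}\bigl(l(x)-2\bigr)=n-l(o)-l(\infty)
\le n-3 .
\end{equation}
All terms of this sum are nonnegative.

Apply Proposition \ref{prop:split} with $Q=P$. The rotation number of
$P$ is interior to $I$, so no fraction is degenerate. Since $n\rhd m$,
the interval $I$ contains a multiple of $1/m$. Corollary
\ref{cor:missing} and \eqref{eq:budget} now give
$$m\le2n-6 .$$
This already proves the theorem for all larger $m$. The rest of the
proof deals with the short periods.

If $I$ contains an integer, Corollary \ref{cor:missing} gives a fixed
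point in $\intr A$ with more than $m$ prongs. Then $l(o)>m$ as well,
and \eqref{eq:budget} shows that
\begin{equation}\label{eq:integer}
I\cap\Z\ne\emptyset\quad\Longrightarrow\quad 2m<n .
\end{equation}
By the same corollary, $I$ does contain an integer if $m$ is prime.

We use two consequences of $n\rhd m$, valid for $0<q<n$.

\smallskip
(A) If $c\in\{1,2\}$ and $cq\ne n-q$, then $m$ lies between $iq$ and
$i(n-q)/c$ for some $i\ge1$. This comes from the interval with
endpoints $1/q$ and $c/(n-q)$.

(B) If $\gcd(q,n)=1$, then $m$ lies in the additive semigroup
$\langle q,n-q\rangle$. This comes from the interval between Farey
neighbors with denominators $q$ and $n-q$.

\medskip
\emph{Case 1: $m<n-2$.}
By (A) with $c=1$ and $q=\lfloor(n-1)/2\rfloor$, and then with $c=2$
and $q=\lfloor n/3\rfloor+1$,
$$\lfloor(n-1)/2\rfloor\le\min(m,n-m)\le\lfloor n/3\rfloor+1 .$$
So $n\le12$, and seven pairs are possible besides the six in the
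theorem. The pairs $(6,3)$, $(8,5)$, $(9,5)$ and $(12,7)$ have $m$
prime and contradict \eqref{eq:integer}. For $(7,3)$, $(10,4)$ and
$(12,5)$ the relation $n\rhd m$ fails, as shown by the intervals
$[\frac25,\frac12]$, $[\frac27,\frac13]$ and $[\frac14,\frac38]$
respectively.

\medskip
\emph{Case 2: $m\ge n-2$.}
We show that this case does not occur. Since $n\ge4$, the interval $I$
contains no integer by \eqref{eq:integer}. So $\intr A$ has no fixed
point, and both poles have at least two prongs.

If $I$ contained both $k/m$ and $(k+1)/m$, the two values of $j$ in
Corollary \ref{cor:missing} would be coprime. The two singular orbits
would then contribute at least $m/2+2m/3>n-2$ to \eqref{eq:budget}. So
$I$ contains exactly one multiple of $1/m$. Write it as $r/s$ in lowest
terms, with $m=js$ and $j,s\ge2$.

Consider a pole with $l$ prongs. If its rotation number is $r/s$, then
$s\mid l$. Otherwise its rotation number differs from $r/s$ by at least
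$1/(ls)$ and by less than $1/m$, so $l>j$.

Suppose the first alternative holds at one pole. By \eqref{eq:budget}
the other pole has at most $n-m\le2$ prongs, so the first alternative
holds there too. Then $s=2$, both poles have two prongs, and only one
orbit, of period $2$, has more than two prongs. Thus $F_N$ has at most
$2N$ fixed points of positive index, while each pole has index $1-2N$.
The indices cannot add up to $2$.

Hence both poles have more than $j$ prongs. Put $\delta=m-n$. Then
\eqref{eq:budget} gives $s\ge2j+2+\delta$. In particular,
\begin{equation}\label{eq:short}
m\le2n-12,\qquad n\ge12+\delta,\qquad
m\le\tfrac32n-12\ \text{ if $m$ is odd.}
\end{equation}

\emph{Suppose $n$ is even.} Apply (B) with $q=n/2-1$ if $4\mid n$, and
with $q=n/2-2$ otherwise. Both generators are odd, so by
\eqref{eq:short} $m$ is a sum of exactly two of them. Thus either
$4\mid n$ and $\delta=\pm2$, or $\delta=4$.

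If $\delta=4$, then $n\ge16$. By (A) with $c=1$ and $q=n/2-1$, we have
$m\le n+2$ or $m\ge\frac32n-3$, and both are false. If $\delta=2$, then
again $n\ge16$. By (A) with $c=2$ and $q=\lceil n/3\rceil-1$, we have
$m\le n+\frac32$ or $m\ge4q$, and both are false. If $\delta=-2$, then
(A) with $c=2$ and $q=\lfloor n/3\rfloor+1$ gives
$m\le\frac23n+2$. This leaves only $(n,m)=(12,10)$.

\smallskip
\emph{Suppose $n$ is odd.} By (A) with $c=1$ and $q=(n-1)/2$, either
$\delta=\pm1$ or $|m-\frac32n|\le\frac32$.

Let $\delta=\pm1$, so that $n\ge11$. Take $q=(n-3)/2$ if $3\nmid n$.
Otherwise take $q=n/3\pm1$ prime to $3$. Then $q$ is prime to $n$,
$4\le q<(n-1)/2$, and $n\equiv\pm3\pmod q$. Such a semigroup
$\langle q,n-q\rangle$ contains $m=n\pm1$ only if $q\mid m$. So $q=4$,
and $(n,m)$ is $(11,12)$ or $(15,16)$. The first pair violates
\eqref{eq:short}.

Let $|m-\frac32n|\le\frac32$, so that $n\ge21$ and $m$ is even. Take
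$q$ prime to $n$ with $|3q-n|=\epsilon$, where $\epsilon=1$ if
$3\nmid n$ and $\epsilon=3$ otherwise. Every element of
$\langle q,n-q\rangle$ is at most $\frac43(n+\epsilon)$ or at least
$\frac53(n-\epsilon)$. So (B) leaves only $n=21,27,33,39$, with $m$ in
$\{30\}$, $\{40,42\}$, $\{48,50\}$, $\{58,60\}$ respectively. These are
excluded by (B) with $q=8,11,13,14$ respectively.

\smallskip
Finally, let $(n,m)$ be $(12,10)$ or $(15,16)$. Then $j=2$ and $n-s=7$.
Each pole has at least three prongs, and every orbit in $\intr A$ has
period at least $2$. So \eqref{eq:budget} forces the poles to have
three and four prongs. Up to a sign and an integer translation, $I$
therefore contains $[\frac14,\frac13]$ or $[\frac13,\frac12]$. For
$m=10$ and for $m=16$, each of these intervals contains a fraction
$k/m$ with $\gcd(k,m)\ne2$. This contradicts $j=2$. \qed

\subsection{General braids}

\begin{proof}[Proof of Theorem \ref{thm:quarter}]
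Let $P$ be the invariant set, $\phi$ its representative, and $o$ a
fixed point of $\phi$ in $\R^2$. By Proposition \ref{prop:split},
applied to $Q=P\setminus\{o\}$, the length of $I$ is at least
$1/(q_1q_2)\ge4/n^2$. So $\intr I$ contains a multiple of $1/m$. If $m$
were not a period of $\phi$, then Corollary \ref{cor:missing} and
\eqref{eq:EP} would give $m\le2(n-3)<n^2/4$. Hence $\phi$ has an orbit
of period $m$. Either it lies in $P$, or Theorem \ref{thm:persist}
applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multiples}]
The Thurston representative has a pseudo-Anosov component, say of
period $N$. As the braid comes from a single orbit, this component is a
disk with $n_1\ge3$ holes or punctures, which the return map permutes
cyclically, and $Nn_1$ divides $n$. For $i\ge2$, the number $m=in/N$ is
a proper multiple of $n_1$. We have $n_1\rhd m$, because an interval
$[p_1/q_1,p_2/q_2]$ contains $(p_1+p_2)/(q_1+q_2)$. By Theorem
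\ref{thm:main}, the return map has an interior orbit of period $m$.
This gives an orbit of period $in$, and Theorem \ref{thm:persist}
applies.
\end{proof}

\section{Examples}

The first two examples complete the proof of Theorem \ref{thm:main}.

\begin{exam}\label{exam:four}
For $a,b\ge2$, the braid
$\sigma_1\cdots\sigma_a\sigma_{a+1}^{-1}\cdots\sigma_{a+b}^{-1}$ on
$a+b+1$ strands is cyclic and pseudo-Anosov, and it forces no period
$m$ with $2\le m\le\min(a,b)$ \cite[Example 6.5]{JZ}. This accounts for
the pairs $(5,2)$, $(6,2)$, $(8,3)$ and $(9,4)$.
\end{exam}

\begin{exam}\label{exam:two}
Let $s=2$ or $3$. We construct a pseudo-Anosov orbit of period $n=3s+1$
that does not force period $2s$. The construction is modelled on the
description of the preceding braids by rotating stars, due to Hironaka
and Kin \cite{HK}.

Draw a star with center $o$ and edges $a_0,\dots,a_s$ in
counterclockwise order. For $0\le i<s$, take a tripod with edges
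$b_i,c_i,d_i$, and attach it by identifying the tips of $a_i$ and
$b_i$. Direct all edges towards their tips. Let $P$ be the set of the
$n$ tips.

Define $f$ in three moves. First rotate the picture about $o$ by
$1/(s+1)$ of a turn. Next slide the tripod that has arrived at $a_s$
forward to the vacant place at $a_0$, keeping the tip of $a_s$ fixed,
so that its attaching edge comes to lie along the path
$b_0\bar a_0a_s$. Finally turn the tripod $b_0\cup c_0\cup d_0$ by a
third of a turn, in either direction. Name the edges so that this last
move sends $b_0\mapsto c_0\mapsto d_0\mapsto b_0$.

Then $P$ is a single orbit. Replacing its points by small circles turns
the tree into a spine of $\R^2\setminus P$. On this spine $f$ is
represented by a map $g$ that permutes the circles cyclically and is
piecewise linear on the edges. Omitting arcs of the circles, it is
given by
$$a_s\mapsto a_0\bar b_0c_0,\qquad
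b_{s-1}\mapsto c_0\bar c_0b_0\bar a_0a_s,\qquad
c_{s-1}\mapsto d_0,\qquad d_{s-1}\mapsto b_0,$$
and it raises the index of every other edge by one.

The transition graph has exactly one cycle of length $s$. Its other
simple cycles have length $s+1$, $2s+1$, or at least $3s$. So a closed
walk of length $2s$ runs twice around the first cycle, and the unique
point following it has period $s$. The point $o$ is fixed, the centers
of the tripods have period $s$, and the periods on the circles are
multiples of $n$. Thus $g$ has no orbit of period $2s$.

The only fixed point of $g$ is $o$. It has index $1$ and
$\lk(o)=(n+2)/(s+1)=3$, which is prime to $n$. By Lemma
\ref{lem:type}(2), $P$ is not reducible. By Lemma \ref{lem:type}(1), it
can be of periodic type only if its exponent sum is $3(n-1)$. The two
directions for the last move give exponent sums that differ by $4$, so
at least one of them makes $P$ pseudo-Anosov. By Theorem
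\ref{thm:persist}, its representative has no orbit of period $2s$. This
accounts for the pairs $(7,4)$ and $(10,6)$.
\end{exam}

\begin{exam}\label{exam:sharp}
If $\gcd(q,n)=1$, the number $q(n-q)-n$ does not lie in
$\langle q,n-q\rangle$. When it is at least $2$, it is therefore a
period not forced by $n$. There is always such a $q$ with
$|q-n/2|\le2$. So for every $n\ge7$, some cyclic pseudo-Anosov braid on
$n$ strands omits a period $m\ge n^2/4-n-4$. For odd $n\ge7$ we may
take $m=(n^2-4n-1)/4$.
\end{exam}

\begin{thebibliography}{99}
\setlength{\itemsep}{-.5ex}

\bibitem{BCLP} F. B\'eguin, S. Crovisier, F. Le Roux and A. Patou,
  Pseudo-rotations of the closed annulus: variation on a theorem of
  J. Kwapisz, Nonlinearity 17 (2004) 1427--1453.
\bibitem{BH} M. Bestvina and M. Handel,
  Train tracks for surface homeomorphisms,
  Topology 34 (1995) 109--140.
\bibitem{Boyland88} P. Boyland,
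  An analog of Sharkovski's theorem for twist maps,
  Contemp. Math. 81 (1988) 119--133.
\bibitem{Boyland92} P. Boyland,
  Rotation sets and monotone periodic orbits for annulus
  homeomorphisms, Comment. Math. Helv. 67 (1992) 203--213.
\bibitem{Boyland94} P. Boyland,
  Topological methods in surface dynamics,
  Topol. Appl. 58 (1994) 223--298.
\bibitem{Boyland99} P. Boyland,
  Isotopy stability of dynamics on surfaces,
  Contemp. Math. 246 (1999) 17--46.
\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru,
  Travaux de Thurston sur les surfaces, Ast\'erisque 66--67 (1979).
\bibitem{Franks} J. Franks,
  Generalizations of the Poincar\'e--Birkhoff theorem,
  Ann. of Math. 128 (1988) 139--151.
\bibitem{Fried} D. Fried,
  The geometry of cross sections to flows,
  Topology 21 (1982) 353--371.
\bibitem{GL} J.-M. Gambaudo and J. Llibre,
  A note on the periods of surface homeomorphisms,
  J. Math. Anal. Appl. 177 (1993) 627--632.
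\bibitem{GST} J.-M. Gambaudo, S. van Strien and C. Tresser,
  Vers un ordre de Sarkovskii pour les plongements du disque
  pr\'eservant l'orientation,
  C. R. Acad. Sci. Paris S\'er. I 310 (1990) 291--294.
\bibitem{Guaschi1} J. Guaschi,
  Pseudo-Anosov braid types of the disc or sphere of low cardinality
  imply all periods, J. London Math. Soc. (2) 50 (1994) 594--608.
\bibitem{Guaschi2} J. Guaschi,
  Nielsen theory, braids and fixed points of surface homeomorphisms,
  Topol. Appl. 117 (2002) 199--230.
\bibitem{Hall} T. Hall,
  Unremovable periodic orbits of homeomorphisms,
  Math. Proc. Cambridge Philos. Soc. 110 (1991) 523--531.
\bibitem{HK} E. Hironaka and E. Kin,
  A family of pseudo-Anosov braids with small dilatation,
  Algebr. Geom. Topol. 6 (2006) 699--738.
\bibitem{Jiang} B. Jiang,
  Lectures on Nielsen Fixed Point Theory,
  Contemp. Math. 14, Amer. Math. Soc., Providence, 1983.
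\bibitem{JG} B. Jiang and J. Guo,
  Fixed points of surface diffeomorphisms,
  Pacific J. Math. 160 (1993) 67--89.
\bibitem{JZ} B. Jiang and H. Zheng,
  A trace formula for the forcing relation of braids,
  Topology 47 (2008) 51--70.
\bibitem{Kolev} B. Kolev,
  Periodic points of period 3 in the disc,
  Nonlinearity 7 (1994) 1067--1072.
\bibitem{Kwapisz} J. Kwapisz,
  A priori degeneracy of one-dimensional rotation sets for periodic
  point free torus maps,
  Trans. Amer. Math. Soc. 354 (2002) 2865--2895.
\bibitem{LM} J. Llibre and R. S. MacKay,
  Pseudo-Anosov homeomorphisms on a sphere with four punctures have
  all periods,
  Math. Proc. Cambridge Philos. Soc. 112 (1992) 539--549.
\bibitem{Matsuoka} T. Matsuoka,
  The number and linking of periodic solutions of periodic systems,
  Invent. Math. 70 (1983) 319--340.
\bibitem{Misiurewicz} M. Misiurewicz,
  Periodic points of maps of degree one of a circle,
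  Ergod. Theory Dynam. Sys. 2 (1982) 221--227.
\bibitem{Sharkovskii} A. N. Sharkovskii,
  Coexistence of cycles of a continuous map of a line to itself,
  Ukr. Math. Z. 16 (1964) 61--71.

\end{thebibliography}
\end{document}
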